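\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Hp}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathfrak I}
\newcommand{\Cs}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Boundary rigidity of preservers of interpolating sequences in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

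\begin{document}
\maketitle

\begin{abstract}
We prove that the interpolating sequences for bounded holomorphic functions determine a smoothly bounded strictly pseudoconvex domain in $\C^n$, $n\geq2$, up to biholomorphic or antibiholomorphic equivalence. Every bijection between two such domains that preserves interpolating sequences in both directions lies at bounded Kobayashi distance from a unique biholomorphic or antibiholomorphic map. No regularity of the bijection is assumed. The same conclusion holds for uniformly continuous maps that preserve interpolating sequences in one direction. In the disk, by contrast, every strongly quasisymmetric circle homeomorphism is the boundary map of a preserver. For homeomorphisms of class $C^1$ up to the boundary we obtain a complete classification. The proofs test a preserver on analytic disks whose boundaries are helices at many scales.
\end{abstract}

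\section{Introduction}

A sequence $(a_j)$ in a domain $\Omega\subset\C^n$ is \emph{interpolating} if every bounded sequence of numbers has the form $(f(a_j))$ with $f\in H^\infty(\Omega)$. Let $\Cs(\Omega)$ be the class of these sequences. In the disk, Carleson \cite{Carleson} described this class by separation and a Carleson measure condition. In the ball $\B_n$, $n\geq2$, there is a necessary condition due to Varopoulos \cite{Var72} and a sufficient condition due to Berndtsson \cite{Berndtsson}, but no geometric description is known.

One can measure how much geometry $\Cs(\Omega)$ records by asking for its symmetries. A map $\Phi:\Omega\to\Omega'$ \emph{preserves interpolating sequences in one direction} if $\Lambda\in\Cs(\Omega)$ implies $\Phi(\Lambda)\in\Cs(\Omega')$. It does so \emph{in both directions} if the converse implication also holds. Astala and Zinsmeister \cite{AZ} and Gonz\'alez and Nicolau \cite{GN} showed that a quasiconformal self-map of the disk is a preserver exactly when its boundary map is strongly quasisymmetric. Wu \cite{Wu} recently removed the assumption of quasiconformality. The continuous preservers in both directions are the homeomorphisms that have strongly quasisymmetric boundary values and are, together with their inverses, uniformly continuous in the pseudohyperbolic metric. Thus the boundary maps of preservers form an infinite-dimensional group.

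The metric part of this theory carries over to several variables: a bijective preserver is a quasi-isometry and has a quasiconformal boundary map. This alone gives no rigidity, since the sphere $\partial\B_n$ carries an infinite-dimensional group of quasiconformal maps \cite{KR}, all of which extend to quasi-isometries. Our main result is that interpolation nevertheless detects the complex structure. Let $\Omega,\Omega'\subset\C^n$, $n\geq2$, be bounded strictly pseudoconvex domains with smooth boundary, and let $\Phi:\Omega\to\Omega'$ be a bijection that preserves interpolating sequences in both directions. Theorem~\ref{thm:main} gives a unique biholomorphic or antibiholomorphic map $F:\Omega\to\Omega'$ such that
\[
 \sup_{z\in\Omega}k_{\Omega'}\bigl(\Phi(z),F(z)\bigr)<\infty,
\]
where $k$ is the Kobayashi distance. In particular, the set $\Omega$ together with the family $\Cs(\Omega)$ determines the domain up to these two kinds of equivalence; see Corollary~\ref{cor:determine}. Any description of $\Cs(\Omega)$ must therefore encode the CR structure of the boundary, up to conjugation. The theorem appears to be new already for diffeomorphisms of the closed ball of $\C^2$.

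Bounded distance cannot be replaced by distance tending to zero; see Example~\ref{ex:sharp}. For maps that are $C^1$ up to the boundary, however, the answer is exact. By Theorem~\ref{thm:C1}, such a homeomorphism is a preserver in both directions if and only if, for some $F$ as above,
\[
 \Phi=F\ \text{ on }\partial\Omega,
 \qquad
 d\Phi_p-dF_p\ \text{ takes values in }H_{F(p)}\partial\Omega'
 \quad(p\in\partial\Omega).
\]
Here $H$ denotes the complex tangent space. In the disk, a $C^1$ homeomorphism with identity boundary values only needs a positive normal derivative \cite{Wu}. We do not describe all the nonsmooth preservers at bounded distance from $F$.

The outer scheme of the proof is that of Mostow and Pansu \cite{Pansu}: differentiate the boundary map, and show that its differential is a similarity. We implement it with Pinchuk's scaling method \cite{Pinchuk} and the distance estimates of Balogh and Bonk \cite{BB}. The passage from a conformal boundary map to a biholomorphism rests on \cite{CCLO}, as in the work of Capogna and Le Donne \cite{CL}. The use of sparse pairs of points to prove uniform continuity follows \cite{Wu}.

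The new step is a test for linear boundary maps. A helix in the Heisenberg group bounds an analytic disk, whereas its image under a suitable nonconformal linear map does not. We superpose helices at $N$ scales and place one layer of points for each scale on the resulting disk. The interpolation constant of these points tends to infinity with $N$, but that of their images stays bounded. Two older ideas lie behind this. A curve seldom bounds an analytic variety \cite{Wermer}, and functions vanishing on a complex line can be used to interpolate near that line, as in the passage between weighted spaces on the disk and spaces on the ball \cite{Amar}.

Section~\ref{sec:model} carries out the test on the Siegel domain. Section~\ref{sec:domains} proves the rigidity theorem. Section~\ref{sec:kernel} treats the resulting factorization and the $C^1$ criterion.

We end with the conventions. Throughout, $n\geq2$, and $\Hp$ is the upper half plane. Sequences are indexed families, so their images may contain repetitions. The interpolation constant $\I_\Omega(\Lambda)$ is the infimum of the numbers $M$ such that all data bounded by $1$ are interpolated by a function of norm at most $M$. Summing a geometric series gives the following standard fact:
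\begin{equation}\label{eq:approx}
 \begin{gathered}
 \text{if all data bounded by $1$ can be matched to within $1/2$}\\
 \text{by functions of norm at most $M$, then }\I_\Omega(\Lambda)\leq2M.
 \end{gathered}
\end{equation}
We put $\rho(a,b)=\sup\{|f(b)|:\|f\|_\infty\leq1,\ f(a)=0\}$, where $f\in H^\infty(\Omega)$. Then $\rho\leq k$ and
\begin{equation}\label{eq:pairs}
 1/\rho(a,b)\leq\I_\Omega(a,b)\leq2/\rho(a,b).
\end{equation}
Hence an interpolating sequence is $\rho$-separated and has finitely many terms in each compact set. We omit the domain from the notation when it is clear.

\section{Preservers of the Siegel domain}\label{sec:model}

For $Z=(w,\tau)\in\C^{n-1}\times\C$, put $t=\Re\tau$ and $\hgt(Z)=\Im\tau-|w|^2$. The Siegel domain $\U=\{\hgt>0\}$ is biholomorphic to the ball. Its boundary, with coordinates $(w,t)$, is the Heisenberg group. For $X=(w_0,\tau_0)\in\partial\U$ and $r>0$, define an automorphism $g_{X,r}$ of $\U$ by
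\[
 g_{X,r}^{-1}(w,\tau)=\Bigl(\frac{w-w_0}{r},\
 \frac{\tau-\overline{\tau_0}-2i\langle w,w_0\rangle}{r^2}\Bigr).
\]
For $Z\in\overline\U$, let $d(Z,X)=|\tau-\overline{\tau_0}-2i\langle w,w_0\rangle|^{1/2}$. On $\partial\U$ this is the Kor\'anyi metric. Since $d(Z,X)$ increases with $\hgt(Z)$ for fixed $(w,t)$, we have
\[
 d(X,Y)\leq d(Z,X)+d(Z,Y)\qquad(X,Y\in\partial\U,\ Z\in\overline\U).
\]
Two points of $\U$ are at bounded Kobayashi distance exactly when their heights are comparable and their projections $(w,t)$ are at distance $O(\hgt^{1/2})$.

\subsection{Analytic disks with helical boundaries}

The basic object is the map
\[
 \gamma(\sigma)=(e^{i\sigma}e_1,\ \sigma+i),\qquad\sigma\in\overline\Hp.
\]
It sends $\Hp$ into $\U$, and it sends $\R$ onto the helix $(w,t)=(e^{is}e_1,s)$ in $\partial\U$. We now construct disks that resemble $\gamma$ at many scales.

Given $0<\lambda_1<\lambda_2<\cdots$, put $r_k=(3^{k-1}/\lambda_k)^{1/2}$. Define entire maps $u_k=(W_ke_1,T_k)$ by $W_0=0$, $T_0(\zeta)=\zeta$, and
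\begin{equation}\label{eq:recursion}
 W_k=W_{k-1}+r_ke^{i\lambda_k\zeta},\qquad
 T_k=T_{k-1}+ir_k^2+2ir_ke^{i\lambda_k\zeta}W_{k-1}^*,
\end{equation}
where $W^*(\zeta)=\overline{W(\overline\zeta)}$. On $\R$, set $b_k=T_k'-2iW_k'\overline{W_k}$, so that $b_0=1$.

\begin{lem}\label{lem:helix}
Each $u_k$ maps $\Hp$ into $\U$ and $\R$ into $\partial\U$. Fix $0<\eta\leq1/2$ and $\lambda_1,\dots,\lambda_{k-1}$. Suppose that, on $[0,1]$, the map $u_{k-1}$ is injective and $|b_{k-1}-3^{k-1}|<\eta$. Write $\lambda=\lambda_k$ and $r=r_k$. The following statements hold as $\lambda\to\infty$.
\begin{enumerate}
\item $u_k\to u_{k-1}$ uniformly on compact subsets of $\overline\Hp$.
\item For large $\lambda$, on $[0,1]$, the map $u_k$ is injective and $|b_k-3^k|<\eta$.
\item If $s\in[0,1]\cap(2\pi/\lambda)\mathbb Z$ and $X=u_{k-1}(s)$, then
\[
 \bigl|g_{X,r}^{-1}u_k(s+\sigma/\lambda)-\gamma(\sigma)\bigr|\leq\eta|\sigma|+o(1),
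\]
uniformly in $s$ and for $\sigma$ in bounded subsets of $\overline\Hp$.
\item There is $\delta_0>0$, independent of $\lambda$, such that
\[
 d\bigl(u_{k-1}(s),u_{k-1}(s')\bigr)^2\geq\min\{3^{k-1}|s-s'|/4,\ \delta_0\}
 \qquad(s,s'\in[0,1]).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Induction on \eqref{eq:recursion} gives $\Im T_k=|W_k|^2$ on $\R$. The functions $W_k$ and $T_k-\zeta$ are finite sums of exponentials with nonnegative frequencies. Thus $\Im(T_k-\zeta)-|W_k|^2$ is bounded and superharmonic on $\Hp$ and vanishes on $\R$. It is therefore nonnegative, and $\hgt(u_k(\zeta))\geq\Im\zeta$. Part (i) holds because $r\to0$.

Write $W=W_{k-1}$ and $T=T_{k-1}$. Differentiating \eqref{eq:recursion} gives
\[
 b_k(s)=b_{k-1}(s)+2\lambda r^2-4r\Im\bigl(e^{i\lambda s}\overline{W'(s)}\bigr).
\]
Since $\lambda r^2=3^{k-1}$, the bound for $b_k$ follows.

Let $s\in[0,1]$ and $X=u_{k-1}(s)$. The last coordinate of $g_{X,1}^{-1}u_k(\zeta)$ is
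\[
 T(\zeta)-T(s)-2i\bigl(W(\zeta)-W(s)\bigr)\overline{W(s)}
 +ir^2+2ire^{i\lambda\zeta}\bigl(W^*(\zeta)-W^*(s)\bigr).
\]
Hence, for $\zeta\in\overline\Hp$ with $|\zeta-s|\leq1$, this point has coordinates
\begin{equation}\label{eq:local}
 \begin{aligned}
 w&=\bigl(re^{i\lambda\zeta}+O(|\zeta-s|)\bigr)e_1,\\
 \tau&=b_{k-1}(s)(\zeta-s)+ir^2+O\bigl(|\zeta-s|^2+r|\zeta-s|\bigr),
 \end{aligned}
\end{equation}
with constants independent of $\lambda$. Put $\zeta=s+\sigma/\lambda$, and divide the two coordinates by $r$ and $r^2$. Since $\lambda r\to\infty$, this proves (iii).

Suppose that $u_k(s)=u_k(s')$ with $s\neq s'$ in $[0,1]$. By (i) and the injectivity of $u_{k-1}$, we have $|s-s'|=o(1)$. Comparing \eqref{eq:local} at $\zeta=s$ and $\zeta=s'$ gives $b_{k-1}(s)=O(|s-s'|+r)$, which is false for large $\lambda$. This completes (ii). Finally, \eqref{eq:local} with $r=0$ gives (iv) when $|s-s'|$ is small, and injectivity gives it for the remaining pairs.
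\end{proof}

\subsection{Rigidity of linear boundary maps}

A graded automorphism of the Heisenberg group has the form $A(w,t)=(Lw,\kappa t)$, where $\kappa\neq0$, the map $L$ is real linear, and $\Im\langle Lw,Lw'\rangle=\kappa\Im\langle w,w'\rangle$. It is bi-Lipschitz for $d$. We extend it to $\overline\U$ by letting it multiply heights by $|\kappa|$.

\begin{definition}
A map $\Psi:\U\to\U$ is a \emph{model preserver over $A$} if the following conditions hold.
\begin{enumerate}
\item[(M1)] $\sup_{Z\in\U}k(\Psi(Z),A(Z))<\infty$.
\item[(M2)] For all sequences in $\U$, $\rho(Z_\nu,Z_\nu')\to0$ if and only if $\rho(\Psi(Z_\nu),\Psi(Z_\nu'))\to0$.
\item[(M3)] For every $M$ there is $M'$ such that, for finite $E\subset\U$, the bound $\I(\Psi(E))\leq M$ implies $\I(E)\leq M'$.
\end{enumerate}
\end{definition}

Suppose that $\kappa=1$. Then $A\circ g_{X,r}=g_{AX,r}\circ A$. Consequently the maps
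\[
 \Psi_{X,r}=g_{AX,r}^{-1}\circ\Psi\circ g_{X,r}
\]
satisfy (M1) and (M2) with the same bound and the same moduli as $\Psi$. Let $\K(\Psi)$ be their closure under locally uniform convergence. This set is compact by the Arzel\`a--Ascoli theorem. Its members are continuous and injective, and they satisfy (M1).

The next proposition is the main step of the paper.

\begin{prop}\label{prop:test}
Let $\Psi$ be a model preserver over $A$, with $\kappa=1$. Let $G:\overline\U\to\C^m$ be continuous and holomorphic in $\U$. Suppose that
\[
 |G(w,\tau)|\leq C(1+|\tau|)^{-2},\qquad G=0\ \text{ on }A(\gamma(\R)).
\]
Then there is $\Psi'\in\K(\Psi)$ such that $G\circ\Psi'\circ\gamma=0$ on $\Hp$.
\end{prop}

\begin{proof}
Suppose not. By compactness of $\K(\Psi)$, there are $c,\theta>0$ and a finite set $\Sigma\subset\Hp$ with the following properties. The closed Euclidean balls of radius $\theta$ about the points $\gamma(\sigma)$, $\sigma\in\Sigma$, lie in $\U$, and every $\Psi'\in\K(\Psi)$ satisfies $|G\circ\Psi'|>c$ on at least one of them. The images of these balls under all members of $\K(\Psi)$ lie in one compact set $K\subset\U$.

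For every $N$ we shall find a finite set $E_N$ such that $\I(\Psi(E_N))$ is bounded independently of $N$, while $\I(E_N)\to\infty$. This contradicts (M3). Put $\varepsilon=c/(4N)$. We use an integer $q\geq1$, independent of $N$, and a number $\eta$, depending on $N$. Both are specified below, and both are fixed before $\lambda_1,\dots,\lambda_N$ are chosen successively. Lemma~\ref{lem:helix}(ii) keeps the hypotheses of that lemma in force. The constants $C$ and $C_0$ do not depend on $N$, $k$, $q$ or $\eta$.

\emph{Step 1: the functions of generation $k$.}
Write $\lambda=\lambda_k$ and $r=r_k$. All terms $o(1)$ refer to $\lambda\to\infty$. For the integers $j\geq0$ such that $s_j=2\pi qj/\lambda\leq1$, put
\[
 X_j=u_{k-1}(s_j),\qquad Y_j=AX_j,\qquad
 G_{k,j}=G\circ g_{Y_j,r}^{-1},\qquad S_k=\sum_j|G_{k,j}|.
\]
Let $\Gamma_k=A(u_k([0,1]))$, so that $Y_j\in\Gamma_{k-1}$. The decay of $G$ gives
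\begin{equation}\label{eq:decay}
 |G_{k,j}(Z)|\leq C\bigl(1+d(Z,Y_j)^2/r^2\bigr)^{-2}.
\end{equation}
There are $O(\lambda)$ indices, and $r^4=O(\lambda^{-2})$. Hence
\begin{equation}\label{eq:away}
 S_k\to0\ \text{ uniformly outside any neighborhood of }\Gamma_{k-1}.
\end{equation}

Lemma~\ref{lem:helix}(iv) gives $d(Y_i,Y_j)^2/r^2\geq C^{-1}\min\{q|i-j|,\delta_0/r^2\}$. Therefore, for every $i$ and every integer $J\geq0$,
\begin{equation}\label{eq:sum}
 \sum_{|j-i|>J}\bigl(1+d(Y_i,Y_j)^2/r^2\bigr)^{-2}\leq\frac{C}{q^2(J+1)}+o(1).
\end{equation}
Given $Z\in\overline\U$, choose $i$ to minimize $d(Z,Y_i)$. Then $d(Y_i,Y_j)\leq2d(Z,Y_j)$ for all $j$. Thus, for large $\lambda$,
\begin{equation}\label{eq:C0}
 S_k\leq C_0\ \text{ on }\overline\U.
\end{equation}
For fixed $R$, the triangle inequality, \eqref{eq:decay} and \eqref{eq:sum} also give\begin{equation}\label{eq:tail}
 d(Z,Y_i)\leq Rr\quad\Longrightarrow\quad
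 \sum_{|j-i|>J}|G_{k,j}(Z)|\leq\frac{C(1+R)^4}{q^2(J+1)}+o(1).
\end{equation}
On $g_{Y_i,r}(K)$ the hypothesis of \eqref{eq:tail} holds with $R$ depending only on $K$. Taking $J=0$, we fix $q$ so that, for large $\lambda$,
\begin{equation}\label{eq:offdiag}
 \sum_{j\neq i}|G_{k,j}|<c/4\ \text{ on }g_{Y_i,r}(K).
\end{equation}

\emph{Step 2: smallness on the new boundary curve.}
We claim that, if $\eta$ is small enough and $\lambda$ is large, then
\begin{equation}\label{eq:curve}
 S_k<\varepsilon\ \text{ on }\Gamma_k.
\end{equation}
Let $Z=A(u_k(s))$ with $s\in[0,1]$, and choose $i$ with $|s-s_i|\leq2\pi q/\lambda$. By Lemma~\ref{lem:helix}(iii), $d(Z,Y_i)\leq Rr$, where $R$ depends only on $q$ and $A$. By \eqref{eq:tail}, there is $J$, independent of $k$ and $\eta$, such that the terms with $|j-i|>J$ contribute less than $\varepsilon/2$.

If $|j-i|\leq J$, write $s=s_j+\sigma/\lambda$, where $\sigma$ is real and $|\sigma|\leq2\pi q(J+1)$. Then
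\[
 G_{k,j}(Z)=(G\circ A)\bigl(g_{X_j,r}^{-1}u_k(s)\bigr).
\]
The argument lies within $\eta|\sigma|+o(1)$ of $\gamma(\sigma)$, where the continuous function $G\circ A$ vanishes. For $\eta$ small, independently of $k$, each of these terms is less than $\varepsilon/(4J+2)$. This proves \eqref{eq:curve}. We fix such an $\eta$, requiring also that $\eta|\sigma|<\theta/2$ for $\sigma\in\Sigma$.

\emph{Step 3: the points and the choice of frequencies.}
For each $j$, choose $\sigma_j\in\Sigma$ such that $|G\circ\Psi_{X_j,r}|>c$ on the ball of radius $\theta$ about $\gamma(\sigma_j)$. Let $B_{k,j}$ be the image of this open ball under $g_{X_j,r}$, and put $\zeta_{k,j}=s_j+\sigma_j/\lambda$. Then
\begin{equation}\label{eq:diag}
 \Psi(B_{k,j})\subset g_{Y_j,r}(K),\qquad |G_{k,j}|>c\ \text{ on }\Psi(B_{k,j}).
\end{equation}
For large $\lambda$, Lemma~\ref{lem:helix}(iii) gives $u_k(\zeta_{k,j})\in B_{k,j}$.

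Along with the frequencies we choose relatively open sets $\overline\U=O_0\supset O_1\supset\cdots\supset O_N$ with $\Gamma_k\subset O_k$. Given $O_{k-1}$, take $\lambda_k$ so large that the estimates above hold and, in addition:
\begin{itemize}
\item $S_k<\varepsilon$ outside $O_{k-1}$;
\item $\Gamma_k$ and all the sets $g_{Y_j,r}(K)$ lie in $O_{k-1}$;
\item $u_k(\zeta_{l,j})\in B_{l,j}$ for all $l\leq k$ and all $j$.
\end{itemize}
This is possible by \eqref{eq:away}, Lemma~\ref{lem:helix}(i), and the fact that $r\to0$. By \eqref{eq:curve}, there is then a neighborhood $O_k\subset O_{k-1}$ of $\Gamma_k$ on which $S_k<\varepsilon$. We take it disjoint from the compact subsets $g_{Y_j,r}(K)$ of $\U$.

Let $E_N$ consist of the points $z_{k,j}=u_N(\zeta_{k,j})\in B_{k,j}$, for $1\leq k\leq N$.

\emph{Step 4: the interpolation constants.}
The sets $O_{k-1}\setminus O_k$ are pairwise disjoint, and $S_k<\varepsilon$ outside the $k$th of them. By \eqref{eq:C0}, we have $\sum_kS_k\leq C_0+c/4$ everywhere. The point $\Psi(z_{k,j})$ lies in $O_{k-1}\setminus O_k$. Writing $\alpha,\beta$ for pairs of indices, we obtain from \eqref{eq:offdiag} and \eqref{eq:diag} that
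\[
 |G_\alpha(\Psi(z_\alpha))|>c,\qquad
 \sum_{\beta\neq\alpha}|G_\beta(\Psi(z_\alpha))|<\frac c4+N\varepsilon=\frac c2.
\]
Put $f_\alpha=\langle G_\alpha,G_\alpha(\Psi(z_\alpha))\rangle/|G_\alpha(\Psi(z_\alpha))|^2$. Then $f_\alpha(\Psi(z_\alpha))=1$ and $|f_\alpha|\leq|G_\alpha|/c$. For data with $|v_\alpha|\leq1$, the function $\sum v_\alpha f_\alpha$ has norm at most $C_0/c+1/4$ and matches the data to within $1/2$. By \eqref{eq:approx},
\[
 \I_\U(\Psi(E_N))\leq2C_0/c+1.
\]

On the other hand, composition with $u_N$ gives $\I_\Hp((\zeta_\alpha))\leq\I_\U(E_N)$. Let $y_0=\min_{\sigma\in\Sigma}\Im\sigma$. Generation $k$ has at least $\lambda_k/(2\pi q)$ points, each with imaginary part at least $y_0/\lambda_k$. Hence
\[
 \sum_\alpha\Im\zeta_\alpha\geq\frac{Ny_0}{2\pi q}.
\]
If $\lambda_1$ is large, all the $\zeta_\alpha$ lie in $[-1,2]\times(0,1]$. The Carleson norm of $\sum(\Im\zeta_\alpha)\delta_{\zeta_\alpha}$ is bounded in terms of the interpolation constant \cite[Chapter~VII]{Garnett}. Thus $\I_\U(E_N)\to\infty$, as required.
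\end{proof}

\begin{thm}\label{thm:linear}
If there is a model preserver over $A(w,t)=(Lw,\kappa t)$, then $|\kappa|^{-1/2}L$ is unitary or antiunitary.
\end{thm}

\begin{proof}
Automorphisms of $\U$ and the map $(w,\tau)\mapsto(\overline w,-\overline\tau)$ preserve $k$, $\rho$ and interpolation constants. Composing with a dilation, and with the latter map if necessary, we may assume that $\kappa=1$. Then $L$ is symplectic. By the Cartan decomposition of the symplectic group, after composing on both sides with unitary maps we have
\[
 (Lw)_j=\alpha_jw_j+\beta_j\overline{w_j},\qquad
 \alpha_j>\beta_j\geq0,\quad\alpha_j^2-\beta_j^2=1.
\]
Suppose that $L$ is not unitary. We may assume that $\beta=\beta_1>0$, and we write $\alpha=\alpha_1$.

For real $s$ we have $A(\gamma(s))=V(s)$, where $V$ is the entire map
\[
 V(s)=\Bigl((\alpha e^{is}+\beta e^{-is})e_1,\ \ s+i(\alpha^2+\beta^2+2\alpha\beta\cos2s)\Bigr).
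\]
The map $V:\C\to\C^n$ is proper. The mean of $\hgt(V(x+iy))$ over a period in $x$ equals
\[
 y+\alpha^2+\beta^2-\alpha^2e^{-2y}-\beta^2e^{2y}.
\]
This tends to $-\infty$ as $y\to\pm\infty$. Consequently,
\begin{equation}\label{eq:negative}
 \hgt\circ V\text{ takes negative values in both half planes.}
\end{equation}

We next find equations for $V(\C)$. Put
\[
 \varphi(\zeta)=\zeta\exp\bigl(-\alpha^2-\beta^2-\alpha\beta(\zeta^2+\zeta^{-2})\bigr),
\]
so that $e^{i\tau}=\varphi(e^{is})$ at $V(s)$. Let $\zeta_1,\zeta_2$ be the roots of $\alpha\zeta^2-w_1\zeta+\beta=0$, and set
\[
 G_1=\bigl(e^{i\tau}-\varphi(\zeta_1)\bigr)\bigl(e^{i\tau}-\varphi(\zeta_2)\bigr).
\]
This function is entire, since it is symmetric in the two nonzero roots. As $|\zeta_i|^{\pm1}\leq C(1+|w|)$, we have $|G_1|\leq Ce^{C|w|^2}$ on $\overline\U$, where also $|e^{i\tau}|\leq e^{-|w|^2}$. For large $l$, the map
\[
 G=(\tau+i)^{-2}e^{il\tau}\,(G_1,w_2,\dots,w_{n-1})
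\]
therefore satisfies the hypotheses of Proposition~\ref{prop:test}. Since $V(s+2\pi)=V(s)+(0,2\pi)$, its zero set is exactly $V(\C)\cap\overline\U$. We obtain $\Psi'\in\K(\Psi)$ such that
\[
 D:=\Psi'(\gamma(\Hp))\subset V(\C).
\]
By (M1), a sequence $\Psi'(\gamma(\sigma_\nu))$ can be bounded only if $(\sigma_\nu)$ is bounded. Moreover, it tends to $V(s)$ if $\sigma_\nu\to s\in\R$. Thus $\overline D\setminus D\subset V(\R)$.

Let $\mathcal Z$ be the set of $s\in\C$ with $\varphi(e^{is})=\varphi(\beta e^{-is}/\alpha)$. This equation is not an identity, because $\alpha\neq\beta$. Hence $\mathcal Z$ is closed and discrete. If $V(s)=V(s')$, then $e^{is'}$ equals $e^{is}$ or $\beta e^{-is}/\alpha$. In the first case $s'=s$, and in the second case $s\in\mathcal Z$. Since $V$ is proper, it follows that $V(\mathcal Z)$ is closed and that $V$ maps $\C\setminus\mathcal Z$ homeomorphically onto $V(\C)\setminus V(\mathcal Z)$.

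Now consider $Y=\{s\notin\mathcal Z:V(s)\in D\}$. It is the image of a nonempty open subset of $\Hp$ under the continuous injective map $V^{-1}\circ\Psi'\circ\gamma$. By invariance of domain, $Y$ is nonempty and open. If $s\in\partial Y\setminus\mathcal Z$, then $V(s)\in\overline D\setminus D\subset V(\R)$, so $s\in\R$. Thus $\partial Y\subset\R\cup\mathcal Z$, and $Y$ contains one of the connected sets $(\pm\Hp)\setminus\mathcal Z$. Since $D\subset\U$, this contradicts \eqref{eq:negative}.
\end{proof}

The same test detects a displacement in the complex normal direction.

\begin{cor}\label{cor:normal}
Let $\xi\in\C$. If $\Psi(Z)=(w,\tau+\xi\hgt(Z))$ is a model preserver over the identity, then $\xi=0$.
\end{cor}

\begin{proof}
The map $\Psi$ commutes with every $g_{X,r}$, so $\K(\Psi)=\{\Psi\}$. Apply Proposition~\ref{prop:test} to
\[
 G=(\tau+i)^{-2}e^{i\tau}\bigl(w-e^{i\tau+1}e_1\bigr),
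\]
which vanishes on $\gamma(\overline\Hp)$. We obtain $e^{i\xi\hgt(\gamma(\sigma))}=1$ for all $\sigma\in\Hp$. The heights fill $(0,\infty)$, so $\xi=0$.
\end{proof}

\section{Preservers of strictly pseudoconvex domains}\label{sec:domains}

From now on, $\Omega,\Omega'\subset\C^n$ are bounded strictly pseudoconvex domains with $C^\infty$ boundary. We use three classical facts about them \cite{Range}. Every boundary point is a peak point for the holomorphic functions continuous on the closure. The equation $\overline\partial u=\omega$, for bounded smooth closed $(0,1)$-forms, is solvable with $\|u\|_\infty\leq C\|\omega\|_\infty$. The boundary is connected, and smooth CR functions on it extend holomorphically to the domain, smoothly up to the boundary.

\subsection{Metric consequences of preservation}

\begin{lem}\label{lem:glue}
Let $X\subset\partial\Omega$ consist of one or two points. Let $E_\nu\subset\Omega$ be nonempty finite sets such that $\I(E_\nu)\leq M$ and $\max_{z\in E_\nu}\operatorname{dist}(z,X)\to0$. Then the sets of some subsequence are pairwise disjoint and have an interpolating union.
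\end{lem}

\begin{proof}
Let $P$ equal $1$ on $X$ and satisfy $|P|<1$ elsewhere on $\overline\Omega$. If $P_1,P_2$ peak at the two points, one may take $P=\exp(-\sqrt{1-P_1}\sqrt{1-P_2})$. Choose $\varepsilon_k>0$ with $\sum\varepsilon_k\leq1/(6M)$, and put $O_0=\overline\Omega$.

Given a neighborhood $O_{k-1}$ of $X$, choose an integer $a$ with $|P|^a<\varepsilon_k/2$ outside $O_{k-1}$. Next choose $E_{\nu_k}\subset O_{k-1}$ on which $|P^a-1|<1/4$, and then an integer $b$ such that $|P|^b<1/4$ on $E_{\nu_k}$. The function $\phi_k=P^a(1-P^b)$ satisfies $|\phi_k|>1/2$ on $E_{\nu_k}$ and vanishes on $X$. Let $O_k\subset O_{k-1}$ be a neighborhood of $X$ that misses $E_{\nu_k}$ and on which $|\phi_k|<\varepsilon_k$.

Thus $|\phi_k|\leq2$, and $|\phi_k|<\varepsilon_k$ outside $O_{k-1}\setminus O_k$. Given data bounded by $1$, choose $f_k$ of norm at most $3M$ such that $f_k\phi_k$ takes the prescribed values on $E_{\nu_k}$. Then $\sum f_k\phi_k$ has norm at most $6M+1$ and matches all the data to within $1/2$. Apply \eqref{eq:approx}.
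\end{proof}

\begin{lem}\label{lem:one}
Suppose that $\Phi:\Omega\to\Omega'$ preserves interpolating sequences in one direction. Then $\Phi$ is injective, and $z_\nu\to\partial\Omega$ implies $\Phi(z_\nu)\to\partial\Omega'$. If $z_\nu,z_\nu'\to\partial\Omega$ and $\rho(\Phi(z_\nu),\Phi(z_\nu'))\to0$, then $\rho(z_\nu,z_\nu')\to0$. If $\Phi$ is continuous, it is a homeomorphism onto $\Omega'$.
\end{lem}

\begin{proof}
Two distinct points form an interpolating sequence, so $\Phi$ is injective. By Lemma~\ref{lem:glue}, every sequence tending to $\partial\Omega$ has an interpolating subsequence. The image of that subsequence cannot stay in a compact set. This gives the second assertion.

If the third assertion fails, we may assume that $(z_\nu)$ and $(z_\nu')$ converge and that $\rho(z_\nu,z_\nu')\geq\varepsilon>0$. By \eqref{eq:pairs} and Lemma~\ref{lem:glue}, infinitely many of these pairs together form an interpolating sequence. Its image is not separated, a contradiction.

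Finally, a continuous $\Phi$ is proper, and it is open by invariance of domain. Its image is therefore open and closed in $\Omega'$.
\end{proof}

Call a bijection $\Phi:\Omega\to\Omega'$ \emph{asymptotically uniform} if
\[
 z_\nu\to\partial\Omega\iff\Phi(z_\nu)\to\partial\Omega',
\]
and if, whenever $z_\nu,z_\nu'\to\partial\Omega$,
\[
 \rho(z_\nu,z_\nu')\to0\iff\rho(\Phi(z_\nu),\Phi(z_\nu'))\to0.
\]
By Lemma~\ref{lem:one}, every bijective preserver in both directions has this property.

Let $\delta(z)$ be the Euclidean distance to the boundary and $\pi z$ a nearest boundary point. Let $d_H$ be the Carnot--Carath\'eodory distance on the boundary defined by the Levi form, with balls $B_H$. Balogh and Bonk \cite{BB} proved that
\begin{equation}\label{eq:BB}
 k(z,z')=2\log\frac{d_H(\pi z,\pi z')+\max\{\delta(z),\delta(z')\}^{1/2}}{(\delta(z)\delta(z'))^{1/4}}+O(1).
\end{equation}
They deduced that the proper geodesic space $(\Omega,k)$ is Gromov hyperbolic with boundary $\partial\Omega$. Moreover, quasi-isometries between such domains induce boundary homeomorphisms that are quasisymmetric for $d_H$; see also \cite{BS}.

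\begin{lem}\label{lem:boundary}
An asymptotically uniform bijection $\Phi$ is a quasi-isometry for $k$. Its boundary map $h_\Phi$ is quasisymmetric, and for $z$ near $\partial\Omega$,
\begin{equation}\label{eq:cone}
 \delta(\Phi(z))^{1/2}\asymp\operatorname{diam}h_\Phi\bigl(B_H(\pi z,\delta(z)^{1/2})\bigr),
 \qquad
 d_H\bigl(\pi\Phi(z),h_\Phi(\pi z)\bigr)\lesssim\delta(\Phi(z))^{1/2}.
\end{equation}
Two such bijections are at bounded distance if and only if they have the same boundary map.
\end{lem}

\begin{proof}
By \cite{DGZ}, there is $s>0$ such that each $y\in\Omega'$ is sent to $0$ by an injective holomorphic map $f:\Omega'\to\B_n$ with $f(\Omega')\supset s\B_n$. Since $|f(y')|\leq\rho(y,y')$, the inequality $\rho(y,y')<s/2$ implies $k(y,y')<1$.

Asymptotic uniformity therefore gives $\varepsilon>0$ such that $k(z,z')<\varepsilon$ implies $k(\Phi(z),\Phi(z'))<1$, for $z$ outside a compact set. The map $\Phi$ also takes relatively compact sets to relatively compact sets. Hence $k(\Phi(z),\Phi(z'))\leq C$ whenever $k(z,z')<\varepsilon$. Subdividing geodesics, and arguing likewise for $\Phi^{-1}$, shows that $\Phi$ is a quasi-isometry.

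For \eqref{eq:cone}, choose three boundary points, one of which is $\pi z$, at mutual distances comparable to $\delta(z)^{1/2}$. By \eqref{eq:BB}, $z$ is a center of the ideal triangle that they span, meaning that it lies within a fixed distance of all three sides. By the stability of quasigeodesics, $\Phi(z)$ is a center of the triangle spanned by their images. By quasisymmetry, these images are at mutual distances comparable to the diameter in \eqref{eq:cone}. Centers are unique up to bounded distance, and \eqref{eq:BB} locates them as stated. The last assertion follows from \eqref{eq:BB} and \eqref{eq:cone}.
\end{proof}

\subsection{Tangent maps}

Near $p\in\partial\Omega$, fix holomorphic coordinates $(w,\tau)$ centered at $p$ in which $\Omega$ is given by
\begin{equation}\label{eq:normalform}
 \Im\tau>|w|^2+R(w,t),\qquad R=O(|w|^3+|w||t|+t^2).
\end{equation}
Let $S_\varepsilon(w,\tau)=(w/\varepsilon,\tau/\varepsilon^2)$. The images of $\Omega$ under $S_\varepsilon$ converge locally smoothly to $\U$. In the boundary coordinates $(w,t)$, the rescaled distances $d_H/\varepsilon$ converge locally uniformly to a multiple of the Carnot--Carath\'eodory distance of the Heisenberg group \cite{Bellaiche}. That distance is comparable to $d$.

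\begin{lem}\label{lem:scale}
Let $\varepsilon_\nu\to0$. Let $E_\nu=(z_\nu^1,\dots,z_\nu^m)$ be points of $\Omega$ such that $S_{\varepsilon_\nu}z_\nu^i\to Z^i\in\U$, and put $E=(Z^1,\dots,Z^m)$. Then
\[
 \I_\U(E)\leq\liminf\I_\Omega(E_\nu)\leq\limsup\I_\Omega(E_\nu)\leq4\I_\U(E).
\]
\end{lem}

\begin{proof}
The first inequality follows from Montel's theorem. For the last, let $\I_\U(E)<M<\infty$ and fix data bounded by $1$. The Cayley transform
\[
 (w,\tau)\mapsto\Bigl(\frac{2w}{\tau+i},\frac{\tau-i}{\tau+i}\Bigr)
\]
maps $\U$ onto $\B_n$. By dilation and Taylor approximation on $\B_n$, some polynomial in these coordinates has norm at most $M$ on $\U$ and matches the data to within $1/8$. Multiply it by $1-(\tau/(\tau+i))^l$, with $l$ large. We get a rational function $g$, with $|g|\leq2M$ on $\overline\U$, that matches the data to within $1/5$.

If the coordinate neighborhood is small, all the rescaled domains lie in the set
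\[
 \{\Im\tau\geq|w|^2/2-|t|/2\}.
\]
On this set $|\tau+i|\gtrsim1+|\tau|+|w|^2$. Hence $g$ has no poles there and tends to zero at infinity. Let $0\leq\chi\leq1$ be a cutoff supported in the coordinate neighborhood and equal to $1$ near $p$. Then, on $\Omega$,
\[
 |\chi\cdot g\circ S_{\varepsilon_\nu}|\leq2M+o(1),\qquad
 \|\overline\partial(\chi\cdot g\circ S_{\varepsilon_\nu})\|_\infty\to0.
\]
Solving the $\overline\partial$-equation gives a holomorphic function of norm at most $2M+o(1)$ that matches the data on $E_\nu$ to within $1/4$. Do this for a finite $1/4$-net of data, and apply \eqref{eq:approx}.
\end{proof}

Let $S'_\varepsilon$ be the corresponding maps for $\Omega'$ at $h_\Phi(p)$. We say that $h_\Phi$ has \emph{differential $A$ at $p$} if, in the coordinates $(w,t)$, the maps $S_\varepsilon'\circ h_\Phi\circ S_\varepsilon^{-1}$ converge locally uniformly to a graded automorphism $A$.

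\begin{prop}\label{prop:tangent}
Let $\Phi:\Omega\to\Omega'$ be an asymptotically uniform bijection such that
\begin{equation}\label{eq:reverse}
 \Phi(\Lambda)\in\Cs(\Omega')\quad\Longrightarrow\quad\Lambda\in\Cs(\Omega).
\end{equation}
Suppose that $h_\Phi$ has differential $A$ at $p$. Then, along some sequence $\varepsilon_\nu\to0$, the maps $\Phi_\varepsilon=S_\varepsilon'\circ\Phi\circ S_\varepsilon^{-1}$ converge locally uniformly on $\U$ to a model preserver over $A$.
\end{prop}

\begin{proof}
Let $Z\in\U$ have height $y$ and projection $X=(w,t)$, and put $z=S_\varepsilon^{-1}Z$. For small $\varepsilon$, we have $\delta(z)\asymp\varepsilon^2y$, and the rescaled point $S_\varepsilon\pi z$ lies within $O(y^{1/2})$ of $X$. The diameter in \eqref{eq:cone} is then comparable to $\varepsilon y^{1/2}$, by the definition of the differential. Hence every limit point of $\Phi_\varepsilon(Z)$ has height comparable to $y$ and projection within $O(y^{1/2})$ of $AX$. The constants do not depend on $Z$, and the required smallness of $\varepsilon$ is locally uniform in $Z$. Thus the maps $\Phi_\varepsilon$ are eventually bounded on compact sets, and any limit satisfies (M1).

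By \eqref{eq:pairs} and Lemma~\ref{lem:scale}, in either domain the $\rho$-distance between two points is, in the limit, comparable to the $\rho$-distance between their rescaled limits in $\U$. The constants are absolute. Asymptotic uniformity therefore makes the family $(\Phi_\varepsilon)$ asymptotically equicontinuous. The usual diagonal argument gives a locally uniform limit $\Psi$ along a sequence $\varepsilon_\nu$, and the same comparison gives (M2).

Suppose that (M3) fails. Then there are finite sets $E_N\subset\U$ with $\I(\Psi(E_N))\leq M$ and $\I(E_N)>N$. Put $E_N'=S_{\varepsilon_\nu}^{-1}E_N$, with $\nu=\nu(N)$ large. By Lemma~\ref{lem:scale}, we may arrange that
\[
 \I(E_N')>N,\qquad\I(\Phi(E_N'))\leq5M,
\]
and that $\Phi(E_N')$ lies within $1/N$ of $h_\Phi(p)$. By Lemma~\ref{lem:glue}, infinitely many of the sets $\Phi(E_N')$ have an interpolating union. The preimage of this union is not interpolating, contrary to \eqref{eq:reverse}.
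\end{proof}

\subsection{Boundary rigidity}

We need two theorems about a quasisymmetric homeomorphism $h$ between smooth sub-Riemannian contact manifolds of the same dimension. First, at almost every point $h$ has a differential that is a graded isomorphism of the tangent groups \cite{Pansu,MM}. For the boundaries considered here, $(w,t)$ are privileged coordinates, so this is the differential defined above. Second, if this differential is a similarity almost everywhere, then $h$ is $1$-quasiconformal and hence a smooth conformal diffeomorphism \cite{CCLO}.

\begin{thm}\label{thm:main}
Let $\Omega,\Omega'\subset\C^n$, $n\geq2$, be bounded strictly pseudoconvex domains with smooth boundary. Suppose that $\Phi:\Omega\to\Omega'$ satisfies one of the following conditions.
\begin{enumerate}
\item $\Phi$ is bijective or continuous, and it preserves interpolating sequences in both directions.
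\item $\Phi$ is uniformly continuous with respect to $\rho$, and it preserves interpolating sequences in one direction.
\end{enumerate}
Then there is a unique biholomorphic or antibiholomorphic map $F:\Omega\to\Omega'$ such that
\[
 \sup_{z\in\Omega}k_{\Omega'}(\Phi(z),F(z))<\infty.
\]
\end{thm}

\begin{proof}
In case (i), Lemma~\ref{lem:one} shows that $\Phi$ is an asymptotically uniform bijection, and \eqref{eq:reverse} holds. In case (ii), the same lemma shows that $\Phi$ is a homeomorphism and that $\Phi^{-1}$ is asymptotically uniform and satisfies \eqref{eq:reverse}. Biholomorphic and antibiholomorphic maps are isometries for $k$, so the conclusion for $\Phi^{-1}$ implies the conclusion for $\Phi$. It suffices, then, to treat an asymptotically uniform bijection satisfying \eqref{eq:reverse}.

By Lemma~\ref{lem:boundary}, $h=h_\Phi$ is quasisymmetric. At almost every $p$ it has a differential $A(w,t)=(Lw,\kappa t)$. Proposition~\ref{prop:tangent} gives a model preserver over $A$. By Theorem~\ref{thm:linear}, $L$ is a multiple of a unitary or antiunitary map. In the coordinates \eqref{eq:normalform}, the Levi form at the base point is a multiple of $|w|^2$. Hence the differential is a similarity almost everywhere, and $h$ is a smooth diffeomorphism.

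The restriction of $dh$ to $H_p\partial\Omega$ is complex linear or antilinear for almost every $p$, and so for every $p$ by continuity. Since $\partial\Omega$ is connected, the same alternative holds everywhere. Replacing $\Omega'$ by its complex conjugate if necessary, we may assume that $h$ is a CR diffeomorphism.

Let $F$ be the holomorphic extension of $h$. Its degree is zero at each point outside $\overline{\Omega'}$. The fiber over such a point is a compact analytic set, hence finite, and each of its points would have positive local degree. Thus $F(\Omega)\subset\overline{\Omega'}$. The maximum principle, applied to a strictly plurisubharmonic defining function of $\Omega'$, gives $F(\Omega)\subset\Omega'$. The same argument applies to the extension of $h^{-1}$. The two extensions are mutually inverse, because their compositions have identity boundary values. Hence $F$ is biholomorphic.

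The maps $F$ and $\Phi$ have the same boundary map, so Lemma~\ref{lem:boundary} shows that they are at bounded distance. By the same lemma, any other admissible $F$ has boundary map $h$, which determines it.
\end{proof}

\begin{cor}\label{cor:determine}
There is a bijection $\Omega\to\Omega'$ that carries $\Cs(\Omega)$ onto $\Cs(\Omega')$ if and only if $\Omega$ and $\Omega'$ are biholomorphic or antibiholomorphic.
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{thm:main}. Conversely, either kind of map $F$ induces an isometry between the spaces $H^\infty$, given by $f\mapsto f\circ F$ or by $f\mapsto\overline{f\circ F}$. It therefore preserves interpolating sequences.
\end{proof}

\section{Canonical factorization and regularity of the kernel}\label{sec:kernel}

Let $\mathcal P(\Omega)$ be the group of bijections of $\Omega$ that preserve interpolating sequences in both directions. Let $\mathcal P_0(\Omega)$ be the subgroup of maps at bounded distance from the identity. Write $\operatorname{Aut}^\pm(\Omega)$ for the group of holomorphic and antiholomorphic automorphisms.

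\begin{cor}
Every $\Phi\in\mathcal P(\Omega)$ factors uniquely as $\Phi=\Theta\circ F$, with $\Theta\in\mathcal P_0(\Omega)$ and $F\in\operatorname{Aut}^\pm(\Omega)$. Consequently,
\[
 \mathcal P(\Omega)\cong\mathcal P_0(\Omega)\rtimes\operatorname{Aut}^\pm(\Omega).
\]
\end{cor}

\begin{proof}
The correspondence $\Phi\mapsto F$ of Theorem~\ref{thm:main} is a homomorphism, because boundary maps respect composition. Its kernel is $\mathcal P_0(\Omega)$, and it restricts to the identity on $\operatorname{Aut}^\pm(\Omega)$.
\end{proof}

The following standard perturbation argument supplies elements of the kernel.

\begin{lem}\label{lem:perturb}
If $\Theta$ is a homeomorphism of $\Omega$ and $\rho(\Theta(z),z)\to0$ as $z\to\partial\Omega$, then $\Theta$ preserves interpolating sequences in both directions.
\end{lem}

\begin{proof}
The inverse satisfies the same hypothesis, so it is enough to consider one direction. Let $\I(\Lambda)<M<\infty$. We have $|f(a)-f(b)|\leq2\|f\|_\infty\rho(a,b)$, and $\Theta$ moves all but finitely many terms of $\Lambda$ by less than $1/(4M)$. By \eqref{eq:approx}, the images of those terms form an interpolating sequence.

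It remains to add finitely many points. Let $\Lambda'$ be interpolating and let $a\in\Omega\setminus\Lambda'$. The sequence stays away from $a$. Choose $f_l\in H^\infty(\Omega)$ with $f_l(z)=\overline{(z_l-a_l)}/|z-a|^2$ on $\Lambda'$. Then $1-\sum_l(z_l-a_l)f_l$ vanishes on $\Lambda'$ and equals $1$ at $a$. Hence $\Lambda'\cup\{a\}$ is interpolating.
\end{proof}

By Fefferman's theorem \cite{Fefferman}, biholomorphic and antibiholomorphic maps between our domains extend to diffeomorphisms of the closures.

\begin{thm}\label{thm:C1}
Let $\Phi:\overline\Omega\to\overline{\Omega'}$ be a homeomorphism of class $C^1$. The following conditions are equivalent.
\begin{enumerate}
\item $\Phi|_\Omega$ preserves interpolating sequences in both directions.
\item There is a biholomorphic or antibiholomorphic map $F:\Omega\to\Omega'$ such that $\Phi=F$ on $\partial\Omega$ and, for every $p\in\partial\Omega$, the range of $d\Phi_p-dF_p$ lies in $H_{F(p)}\partial\Omega'$.
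\item There is a biholomorphic or antibiholomorphic map $F:\Omega\to\Omega'$ such that $k(\Phi(z),F(z))\to0$ as $z\to\partial\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Take $F$ from Theorem~\ref{thm:main}, and put $\Theta=F^{-1}\circ\Phi$. This is a $C^1$ preserver with identity boundary values. Use the coordinates \eqref{eq:normalform} at $p$, and let $y=\Im\tau-|w|^2-R(w,t)$. Since $\Theta-\operatorname{id}$ vanishes where $y=0$,
\[
 \Theta(z)=z+y\bigl((\xi',\xi)+o(1)\bigr)\qquad(z\to p),
\]
where the vector $(\xi',\xi)\in\C^{n-1}\times\C$ spans the range of $d\Theta_p-\operatorname{id}$. Therefore
\[
 S_\varepsilon\circ\Theta\circ S_\varepsilon^{-1}(Z)\longrightarrow(w,\tau+\xi\hgt(Z)).
\]
By Proposition~\ref{prop:tangent}, the limit is a model preserver over the identity. Corollary~\ref{cor:normal} gives $\xi=0$, which means that $(\xi',\xi)\in H_p\partial\Omega$. This proves (ii).

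Assume (ii), and define $\Theta$ in the same way. Uniformly as $z\to\partial\Omega$, the vector $\Theta(z)-z$ has a component of size $O(\delta(z))$ in $H_{\pi z}\partial\Omega$ and a complex normal component of size $o(\delta(z))$. The domain contains a polydisk centered at $z$ with complex tangential radii $c\,\delta(z)^{1/2}$ and complex normal radius $c\,\delta(z)$. Hence $k(\Theta(z),z)\to0$, which is (iii).

Finally, (iii) implies (i) by Lemma~\ref{lem:perturb}.
\end{proof}

\begin{example}
The map $z\mapsto|z|^2z$ is a smooth homeomorphism of $\overline{\B_n}$ with identity boundary values. For $n=1$ it preserves interpolating sequences in both directions \cite{Wu}. Its normal derivative on the boundary is $3$, so Theorem~\ref{thm:C1} shows that it fails to do so for every $n\geq2$.
\end{example}

\begin{example}\label{ex:sharp}
Without boundary regularity, the distance in Theorem~\ref{thm:main} need not tend to zero. Let $a_j$ be points on a geodesic ray in $\B_n$, with consecutive Kobayashi distances $10$, and let $B_j$ be the closed Kobayashi ball of radius $1$ about $a_j$. Fix a homeomorphism of $B_1$ that moves the center and fixes the boundary pointwise. Conjugate it into each $B_j$ by an automorphism, and extend by the identity. The resulting homeomorphism $\Theta$ and its inverse are uniformly continuous, and $k(\Theta(a_j),a_j)$ is a positive constant.

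A separated subset of $\bigcup B_j$ is a finite union of sequences with at most one point in each ball. Each such sequence $(b_j)$ satisfies $\inf_j\prod_{l\neq j}\rho(b_j,b_l)>0$, and so it is interpolating by Berndtsson's theorem \cite{Berndtsson}. If $\Lambda$ is interpolating, then $\Theta(\Lambda)$ is therefore separated and is a finite union of interpolating sequences. Such a union is interpolating by a theorem of Varopoulos \cite{Var71}. The same argument applies to $\Theta^{-1}$, so $\Theta\in\mathcal P_0(\B_n)$.
\end{example}

\end{document}
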